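# Universal Koszul duality for toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the duality of Braden and Braden–Lunts from affine toric varieties, unipotent monodromy and characteristic zero to all toric varieties, all monodromy and all commutative coefficient rings. Orbit-constructible perverse sheaves on a toric variety are modules over an equivariant K-theory convolution algebra of a dual space, the spectrum of the toric face ring. Over $\mathbb C$, the sheaves with a given monodromy character are modules over an equivariant Ext algebra. We determine exactly when this algebra is Koszul. Contrary to an assertion of Braden and Lunts, it can fail to be Koszul for a pair of dual cones, starting in dimension four.

## 1. Introduction

### 1.1 Previous results

Braden [Br] proved a Koszul duality between categories $\mathcal P_\Phi$ of perverse sheaves on affine toric varieties defined by dual cones. The endomorphism ring of an injective generator on one side is opposite to the Ext algebra of the simple objects on the other. The coefficients are real. The monodromy is unipotent and is further restricted by an auxiliary choice $\Phi$.

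Braden and Lunts [BL] removed $\Phi$. For the same varieties, they matched all complex sheaves with unipotent monodromy on one side with equivariant sheaves on the other. This is the strongest toric duality I know of. They posed the extension to arbitrary monodromy as a problem [BL, §1.7(c)].

Eberhardt and Eteve [EE] solved the analogous problem for Kac–Moody flag varieties, using equivariant K-theory. For *smooth* toric varieties and field coefficients, Guminov [Gu] described all orbit-constructible perverse sheaves as modules over an algebra, following work of Galligo–Granger–Maisonobe and Dupont. He left the singular case open. Comparisons between the derived categories of perverse or constructible sheaves and the constructible derived category of a toric variety appear in [BL, Gu, LS].

### 1.2 Dual toric spaces

Let $T$ be a complex torus of dimension $n$ with cocharacter lattice $N$. Let $G=\operatorname{Hom}(N,\mathbb C^*)$ be the dual torus.

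A *toric space* for $T$ is a separated, possibly reducible $T$-variety with finitely many orbits, connected stabilizers and normal orbit closures. It comes with a base point in each orbit, such that every limit of a base point along a cocharacter is a base point. Thus each orbit closure is a toric variety, and the base points are its distinguished points.

Let $Y=\bigsqcup_{\alpha\in\Pi}O_\alpha$ and $X=\bigsqcup_{\alpha\in\Pi}O^\vee_\alpha$ be toric spaces for $T$ and $G$. Write $Y_\alpha,X_\alpha$ for the orbit closures, $y_\alpha,x_\alpha$ for the base points, and $T_\alpha,G_\alpha$ for the stabilizers. Let $N_\alpha\subset N$ be the cocharacter lattice of $T_\alpha$. We call $Y$ and $X$ *dual* if
$$Y_\alpha\subset Y_\beta\iff X_\beta\subset X_\alpha,\qquad G_\alpha=\operatorname{Hom}(N/N_\alpha,\mathbb C^*).$$
This relation is symmetric. We write $\beta\le\alpha$ when $Y_\alpha\subset Y_\beta$, and put $d_\alpha=\dim O_\alpha=\dim G_\alpha$.

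**Every toric variety has a dual.** Let $Y(\Sigma)$ be the toric variety of a fan $\Sigma$ in $N_{\mathbb R}$. The toric face ring $\mathbb C[\Sigma]$ has a basis $z^v$ indexed by $v\in|\Sigma|\cap N$. The product $z^vz^w$ is $z^{v+w}$ if $v,w$ lie in a common cone, and is $0$ otherwise. The space
$$X(\Sigma)=\operatorname{Spec}\mathbb C[\Sigma]=\bigcup_{\alpha\in\Sigma}\operatorname{Spec}\mathbb C[\alpha\cap N]$$
has orbits $\operatorname{Hom}(N_\alpha,\mathbb C^*)$ and is dual to $Y(\Sigma)$. If $\Sigma$ consists of the faces of an $n$-dimensional cone, then $X(\Sigma)$ is the toric variety of the dual cone. This is the setting of [Br, BL].

### 1.3 Results

Fix dual toric spaces $Y$ and $X$. For each $\alpha$, choose a proper birational toric morphism $\pi_\alpha:\tilde X_\alpha\to X_\alpha$ with $\tilde X_\alpha$ smooth and quasi-projective. These exist by the toric Chow lemma and toric resolution of singularities. Put $\pi:\tilde X=\bigsqcup_\alpha\tilde X_\alpha\to X$ and
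$$H=K^G(\tilde X\times_X\tilde X).$$
Here $K^G$ is the Grothendieck group of equivariant coherent sheaves, and $H$ is a ring under convolution [CG, §5.2].

For a commutative ring $k$, let $D(Y,k)$ be the full subcategory of the bounded derived category of sheaves of $k$-modules whose objects have cohomology sheaves locally constant on orbits. No finiteness is assumed. Let $\operatorname{Perv}(Y,k)$ be the heart of its perverse t-structure. Modules over noncommutative rings are right modules.

**Theorem A.** *For every commutative ring $k$ there is an equivalence*
$$\Psi:D(Y,k)\xrightarrow{\ \sim\ }D^b\big(\mathrm{Mod}\text{-}(H\otimes k)\big)$$
*taking the perverse t-structure to the standard one. In particular, $\operatorname{Perv}(Y,k)$ has a projective generator $P$ with*
$$\operatorname{End}(P)\cong K^G(\tilde X\times_X\tilde X)\otimes k.$$
*If $k$ is noetherian, perverse sheaves with finitely generated stalk cohomology correspond to modules finitely generated over $k$.*

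This solves the problem of Braden and Lunts, and it covers the singular case left open in [Gu].

Now let $k=\mathbb C$. Put $L_X=\bigoplus_\alpha IC(X_\alpha)$ and $B_X=\operatorname{Ext}^*_G(L_X,L_X)$, and define $L_Y,B_Y$ likewise. The algebra $B_X$ is nonnegatively graded, with $B_X^0=\mathbb C^\Pi$. A module is *nilpotent* if it is killed by all elements of sufficiently high degree.

For $s\in G$, let $\operatorname{Perv}_s(Y)$ consist of the perverse sheaves with finite-dimensional stalk cohomology on which $N=\pi_1(T)$ acts with generalized eigencharacter $s$. Let $X^s$ be the fixed locus of $s$. We write $\operatorname{Ext}_Y$ for non-equivariant Ext in $D(Y,\mathbb C)$.

**Theorem B.** *The category of perverse sheaves with finite-dimensional stalk cohomology is $\bigoplus_s\operatorname{Perv}_s(Y)$. The category $\operatorname{Perv}_s(Y)$ is equivalent to that of finite-dimensional nilpotent $B_{X^s}$-modules. Moreover,*
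$$\operatorname{Ext}^*_{B_X}(B_X^0,B_X^0)\cong\operatorname{Ext}^*_Y(L_Y,L_Y)$$
*as graded rings, compatibly with the labels in $\Pi$.*

For dual cones and $s=1$, this is contained in [BL].

Put $\mathcal I_\alpha=IC(Y_\alpha)[-d_\alpha]$.

**Theorem C.** *The following are equivalent.*

1. *$B_X$ is Koszul.*
2. *$B_Y$ is free over $H_T^*(\mathrm{pt})$.*
3. *$H_c^{\rm odd}(Y,\mathcal I_\alpha\otimes\mathcal I_\beta)=0$ for all $\alpha,\beta$.*

*When they hold, the Koszul dual of $B_X$ is $\operatorname{Ext}^*_Y(L_Y,L_Y)=B_Y/H_T^{>0}(\mathrm{pt})B_Y$.*

For a cone $\tau$, let $\operatorname{Rel}(\tau)$ be the complex vector space of linear relations among its primitive ray generators.

**Theorem D.** *Let $Y=Y(\Sigma)$ and $X=X(\Sigma)$.*

(a) *Suppose all cones of dimension less than $n$ are simplicial, as is automatic for $n\le3$. Then $B_X$ is Koszul if and only if $IH^{\rm odd}(Y_\alpha)=0$ for all $\alpha$. This holds if $\Sigma$ is complete or consists of the faces of one $n$-dimensional cone.*

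(b) *Suppose $n=4$ and $\Sigma$ consists of the faces of a four-dimensional cone $\sigma$. Then*
$$\operatorname{Ext}^5_Y(IC(Y),IC(Y))\cong\ker\Big(\bigoplus_{\tau\text{ facet of }\sigma}\operatorname{Rel}(\tau)\to\operatorname{Rel}(\sigma)\Big),$$
*and $B_X$ is Koszul if and only if this space is zero. It is nonzero whenever $\sigma$ has more rays than facets.*

The assertions of [BL, §§1.4–1.5] imply that $B_X$ is Koszul for every pair of dual cones. Theorem D(b) shows that this is false, and §7 gives a short numerical confirmation. It does not contradict their equivalence of categories, or their statement that it takes simple objects to injectives. Nor does it affect [Br], where Ext is computed in the smaller category $\mathcal P_\Phi$. We do not treat the nonrational cones allowed in the combinatorial part of [Br].

**Sources of ideas.** The functor of §2 is a multiplicative, ungraded analogue of the functors in [Br, BL]. The use of K-theory follows Eberhardt's proposal for flag varieties; see [EE]. The filtration arguments adapt those for pure sheaves on fans [BBFK, BrL].

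## 2. Sheaves on $Y$ as diagrams

Put $R=k[N]$ and $R_\alpha=k[N/N_\alpha]$. A *diagram* $M$ consists of $R_\alpha$-modules $M_\alpha$ and transitive $R$-linear maps $M_\beta\to M_\alpha$ for $\beta\le\alpha$. Diagrams form an $R$-linear abelian category $\mathcal C$.

For an $R_\alpha$-module $V$, define the following diagrams, which are zero at all unmentioned indices:

- $\delta_\alpha V$ has $V$ at $\alpha$.
- $\nabla_\alpha V$ has $V$ at every $\gamma\le\alpha$, with identity maps.
- $Q_\alpha$ has $R_\gamma$ at every $\gamma\ge\alpha$, with the quotient maps.

We have $\operatorname{Hom}(Q_\alpha,M)=M_\alpha$. So $\mathcal C$ is a module category with projective generator $\bigoplus Q_\alpha$. The exact functor $\nabla_\alpha$ is right adjoint to the exact functor $M\mapsto M_\alpha$, and hence
$$\operatorname{Ext}^i_{\mathcal C}(M,\nabla_\alpha V)=\operatorname{Ext}^i_{R_\alpha}(M_\alpha,V).\tag{1}$$

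The $\delta_\alpha V$ generate $D^b(\mathcal C)$ as a triangulated category. So do the $\nabla_\alpha V$, by induction, because $\nabla_\alpha V/\delta_\alpha V$ is supported below $\alpha$.

Let $U_\alpha=\bigcup_{\beta\le\alpha}O_\beta$, an open subset of $Y$. Write $j_\alpha:U_\alpha\to Y$ and $i_\alpha:O_\alpha\to Y$ for the inclusions. Define $r_\alpha:U_\alpha\to O_\alpha$ by $r_\alpha(ty_\beta)=ty_\alpha$. On each $U_\alpha\cap Y_\beta$ this is the usual retraction of an affine toric variety onto its closed orbit. It is therefore continuous. Also $r_\alpha r_\beta=r_\alpha$ on $U_\beta$ when $\beta\le\alpha$. All sheaf functors below are derived.

**Lemma 2.1.** *For $\mathcal F\in D(Y,k)$, the restriction map $r_{\alpha*}j_\alpha^*\mathcal F\to i_\alpha^*\mathcal F$ is an isomorphism.*

*Proof.* By dévissage we may assume that $\mathcal F$ is supported on one $Y_\beta$, with $\beta\le\alpha$. Then $U_\alpha\cap Y_\beta\cong O_\alpha\times Y'$, with $r_\alpha$ the projection. Here $Y'$ is an affine toric variety which a cocharacter of $T_\alpha$ contracts to a point.

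Embed $Y'$ as a closed subvariety of a vector space on which this cocharacter has positive weights. The resulting action of $\mathbb R_{>0}$ is topologically conjugate to the scalar action, and $\mathcal F$ is conic for it. The claim is now the contraction lemma [KS, Prop. 3.7.5]. ∎

An $R_\alpha$-module $V$ gives a local system $\underline V$ on $O_\alpha$, with stalk $V$ at $y_\alpha$. The universal cover of $O_\alpha$ is contractible, so $V\mapsto\underline V$ preserves all Ext groups.

Orient each $N_\alpha\otimes\mathbb R$. If $\alpha$ covers $\beta$, the corresponding ray in the fan of $Y_\beta$ orients $N_\alpha/N_\beta$. Comparing orientations gives a sign $\epsilon(\beta,\alpha)$. On any set $\{\gamma:\gamma\ge\beta\}$, these signs are the incidence numbers of the fan of $Y_\beta$.

For a diagram $M$, define a complex of sheaves
$$\kappa(M)=\bigoplus_\gamma j_{\gamma!}\,r_\gamma^*\underline{M_\gamma}\,[d_\gamma].$$
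Its differential is the sum, over covering relations $\beta<\alpha$, of $\epsilon(\beta,\alpha)$ times the map induced by $U_\beta\subset U_\alpha$ and $M_\beta\to M_\alpha$. Its restriction to $O_\beta$ is the complex of local systems given by the cellular complex
$$\Gamma_\beta(M)=\bigoplus_{\gamma\ge\beta}M_\gamma[d_\gamma].\tag{2}$$
In particular, the differential squares to zero. Each term is exact in $M$, so totalization defines a functor $\kappa:D^b(\mathcal C)\to D(Y,k)$.

For $\beta<\alpha$, the complex $\Gamma_\beta(\nabla_\alpha V)$ is the augmented cochain complex of a polytope, and so is acyclic. Hence
$$\kappa(\delta_\alpha V)=j_{\alpha!}r_\alpha^*\underline V[d_\alpha],\qquad \kappa(\nabla_\alpha V)\cong i_{\alpha!}\underline V[d_\alpha].\tag{3}$$

**Proposition 2.2.** *The functor $\kappa$ is an equivalence.*

*Proof.* For full faithfulness, it suffices to consider the groups $\operatorname{Ext}^i(\delta_\alpha V,\nabla_\beta V')$. By adjunction and Lemma 2.1, restriction to $O_\alpha$ gives
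$$\operatorname{Hom}(j_{\alpha!}r_\alpha^*\underline V,\mathcal F)\cong\operatorname{Hom}(\underline V,i_\alpha^*\mathcal F).$$
If $\alpha\ne\beta$, then by (1) and (3) the groups vanish both before and after applying $\kappa$.

Suppose $\alpha=\beta$. The natural projection $\Gamma_\alpha(M)\to M_\alpha[d_\alpha]$ is an isomorphism for $M=\delta_\alpha V$ and for $M=\nabla_\alpha V'$. It identifies the map induced by $\kappa$ with the isomorphism
$$\operatorname{Ext}^i_{R_\alpha}(V,V')\to\operatorname{Hom}(\underline V,\underline{V'}[i]).$$

Finally, the objects $i_{\alpha!}\underline V$ generate $D(Y,k)$, so (3) gives essential surjectivity. ∎

## 3. The K-theory diagram of $X$

In this section $k=\mathbb Z$. Thus $R$ and $R_\beta$ are the representation rings of $G$ and $G_\beta$.

For an invariant open set $W\subset X$, put $\tilde W=\pi^{-1}(W)$. The open set $W_\beta=\bigcup_{\gamma\ge\beta}O_\gamma^\vee$ retracts onto $O_\beta^\vee$ as in §2. Let $S_\beta$ be the fibre of $\tilde W_\beta\to O_\beta^\vee$ over $x_\beta$. Then $\tilde W_\beta=G\times^{G_\beta}S_\beta$, so $S_\beta$ is smooth. It contains the projective variety $F_\beta=\pi^{-1}(x_\beta)$.

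**Lemma 3.1.**

(a) *$K^{G_\beta}(F_\beta)$ and $K^{G_\beta}(S_\beta)$ are free $R_\beta$-modules of the same finite rank. The Euler pairing $\langle b,x\rangle=\chi(F_\beta,b\otimes x|_{F_\beta})$ between them is perfect.*

(b) *The external product $K^{G_\beta}(F_\beta)\otimes_{R_\beta}K^{G_\beta}(F_\beta)\to K^{G_\beta}(F_\beta\times F_\beta)$ is an isomorphism.*

(c) *The pushforward $K^{G_\beta}(F_\beta)\to K^{G_\beta}(S_\beta)$ is injective.*

*Proof.* Let $S$ be a component of $S_\beta$, and put $F=S\cap F_\beta$. Then $S$ is a smooth quasi-projective toric variety, proper over an affine toric variety with fixed point $x_\beta$. Choose a generic cocharacter $\lambda$ of $G_\beta$ contracting this affine variety to $x_\beta$. Its fixed points $p_1,\dots,p_m$ on $S$ are the $G_\beta$-fixed points.

Let $C_i^+$ and $C_i^-$ be the sets of points which $\lambda(t)$ carries to $p_i$ as $t\to0$ and as $t\to\infty$, respectively. By properness, the $C_i^+$ partition $S$ and the $C_i^-$ partition $F$. In the invariant affine chart at $p_i$, the sets $C_i^+$ and $C_i^-$ are complementary coordinate subspaces.

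Embed $S$ equivariantly in the projectivization of a representation. Number the $p_i$ so that their $\lambda$-weights satisfy $w_1\le\dots\le w_m$. A point of $\overline{C_i^+}$ involves only weights $\ge w_i$, and it involves $w_i$ exactly when it lies in $C_i^+$. The same holds for $C_i^-$ with the inequality reversed. So both partitions come from filtrations by closed subsets.

By the cellular fibration lemma [CG, Lemma 5.5.1], the structure sheaves of the cell closures form bases of $K^{G_\beta}(S)$ and $K^{G_\beta}(F)$. The same lemma applied to products of cells gives (b).

The description by weights also shows that $\overline{C_i^-}\cap\overline{C_j^+}$ is empty for $j>i$. For $j=i$ it is the single transverse point $p_i$. So the matrix of the pairing is unitriangular, which proves (a).

The cokernel of $K^{G_\beta}(F)\to K^{G_\beta}(S)$ is $K^{G_\beta}(S\setminus F)$. This is a torsion $R_\beta$-module, because $S\setminus F$ has finitely many orbits and no fixed point. Over a domain, a map between free modules of equal finite rank with torsion cokernel is injective. This proves (c). ∎

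Let $W$ be an invariant open set, let $O_\beta^\vee$ be an orbit closed in $W$, and put $W'=W\setminus O_\beta^\vee$. The localization sequence
$$0\to K^{G_\beta}(F_\beta)\to K^G(\tilde W)\to K^G(\tilde W')\to0\tag{4}$$
is exact on the left. Indeed, by Lemma 3.1(c) the first map stays injective after restriction to $\tilde W_\beta$. Induction on the number of orbits then shows that a class in $K^G(\tilde W)$ vanishes if it vanishes on every $\tilde W_\gamma\subset\tilde W$.

Define a diagram $E$, with restriction maps as structure maps, by
$$E_\beta=K^G(\tilde W_\beta)=K^{G_\beta}(S_\beta).$$
The components of $\tilde X$ give a decomposition $E=\bigoplus_\alpha E^\alpha$. The preceding paragraph shows that
$$K^{G_\beta}(F_\beta)=\ker\Big(E_\beta\to\prod_{\gamma>\beta}E_\gamma\Big).\tag{5}$$

**Lemma 3.2.** *There is a surjection $E^\alpha\to\nabla_\alpha R_\alpha$ whose kernel is a finite iterated extension of diagrams $\nabla_\beta R_\beta$ with $\beta<\alpha$.*

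*Proof.* List $\Pi$ as $\beta_1,\beta_2,\dots$, with smaller elements first. The sets $W^i=\bigcup_{j\ge i}O^\vee_{\beta_j}$ are open. Define quotients $E^{(i)}$ of $E$ by
$$E^{(i)}_\gamma=K^G\big(\pi^{-1}(W^i\cap W_\gamma)\big).$$
By (4), the kernel of $E^{(i)}\to E^{(i+1)}$ is $\nabla_\beta K^{G_\beta}(F_\beta)$, where $\beta=\beta_i$.

Now take the summand belonging to $\tilde X_\alpha$. The module $K^{G_\beta}(F_\beta\cap\tilde X_\alpha)$ is free of finite rank. It is zero unless $\beta\le\alpha$, and it equals $R_\alpha$ for $\beta=\alpha$. ∎

**Proposition 3.3.** *Convolution gives an isomorphism of $R$-algebras $H\to\operatorname{End}_{\mathcal C}(E)$.*

*Proof.* Put $Z_W=\tilde W\times_W\tilde W$. The ring $K^G(Z_W)$ acts on $K^G(\tilde W)$ by
$$h*x=\mathrm{pr}_{1*}(h\otimes \mathrm{pr}_2^*x),$$
compatibly with restriction to smaller $W$. We obtain a homomorphism $K^G(Z_W)\to\operatorname{End}_W(E)$. Here the target consists of compatible families of endomorphisms of the $E_\gamma$ with $O_\gamma^\vee\subset W$.

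We prove that this homomorphism is bijective by induction on the number of orbits in $W$. For $\beta$ and $W'$ as in (4), there is a commutative diagram
$$\begin{array}{ccccccccc}
&&K^{G_\beta}(F_\beta\times F_\beta)&\to&K^G(Z_W)&\to&K^G(Z_{W'})&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\operatorname{Hom}_{R_\beta}(E_\beta,K^{G_\beta}(F_\beta))&\to&\operatorname{End}_W(E)&\to&\operatorname{End}_{W'}(E).
\end{array}$$
The top row is exact by localization, and the bottom row is exact by (5).

The left vertical map sends $a\boxtimes b$ to $x\mapsto\langle b,x\rangle a$. It is bijective by Lemma 3.1(a) and (b). The right vertical map is bijective by induction. The snake lemma finishes the proof. ∎

**Example.** If $\Sigma$ is smooth, each $X_\alpha$ is an affine space, and we may take $\tilde X_\alpha=X_\alpha$. Then $E^\alpha_\gamma=R_\gamma$ for $\gamma\le\alpha$. The module $\operatorname{Hom}(E^\beta,E^\alpha)$ is the ideal of $R$ generated by $\prod(1-z^v)$, where $v$ runs over the primitive ray generators of $\alpha$ not in $\beta$. This is the matrix algebra of [Gu].

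## 4. Proof of Theorem A

Let $k$ be arbitrary again, and put $E_k=E\otimes k$. Its terms are finite free $R_\beta$-modules. Lemma 3.2 remains valid for $E_k$, because all the subquotients are free over $\mathbb Z$.

By (1), we have $\operatorname{Ext}^{>0}(E_k,\nabla_\beta V)=0$. Therefore $\operatorname{Ext}^{>0}(E_k,E_k)=0$, and $\operatorname{Hom}(E_k,-)$ is exact on the filtration of Lemma 3.2. By (1), its value on each subquotient commutes with base change from $\mathbb Z$ to $k$. Proposition 3.3 now gives
$$\operatorname{End}(E_k)=H\otimes k.$$

Let $\mathcal T\subset D^b(\mathcal C)$ be the thick subcategory generated by the $\delta_\alpha R_\alpha$. By induction on $\Pi$, each of the following families also generates $\mathcal T$.

- The $Q_\alpha$ do, since $Q_\alpha$ is filtered by the $\delta_\gamma R_\gamma$ with $\gamma\ge\alpha$.
- The $\nabla_\alpha R_\alpha$ do. Indeed, $\nabla_\alpha R_\alpha$ is filtered by the $\delta_\gamma R_\alpha$ with $\gamma\le\alpha$, and $R_\alpha$ has a finite Koszul resolution by finite free $R_\gamma$-modules.
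- The $E_k^\alpha$ do, by Lemma 3.2.

So $E_k$ has no higher self-extensions and generates the category of perfect complexes. For such a module, derived Morita theory [Ri, Ke] says that
$$\operatorname{RHom}(E_k,-):D^b(\mathcal C)\to D^b(\mathrm{Mod}\text{-}\operatorname{End}E_k)$$
is an equivalence. Define $\Psi=\operatorname{RHom}(E_k,\kappa^{-1}(-))$. Put $P_\alpha=\kappa(E_k^\alpha)$ and $P=\bigoplus P_\alpha$.

To compare t-structures, put $\Delta_\beta=\kappa(\nabla_\beta R_\beta)=i_{\beta!}\underline{R_\beta}[d_\beta]$. The local system $\underline{R_\beta}$ is the $!$-pushforward of the constant sheaf from the universal cover of $O_\beta$. Hence
$$\operatorname{Hom}(\Delta_\beta,\mathcal F[m])=\mathcal H^{m-d_\beta}(i_\beta^!\mathcal F)_{y_\beta}.\tag{6}$$
Thus $\mathcal F\in{}^pD^{\ge0}$ if and only if these groups vanish for all $\beta$ and all $m<0$.

Lemma 3.2 gives distinguished triangles $P'_\alpha\to P_\alpha\to\Delta_\alpha\to$, where $P'_\alpha$ is an iterated extension of objects $\Delta_\beta$ with $\beta<\alpha$. So the vanishing above implies $\operatorname{Hom}(P,\mathcal F[m])=0$ for $m<0$. The converse follows by induction on $\alpha$ from the exact sequence
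$$\operatorname{Hom}(P'_\alpha,\mathcal F[m-1])\to\operatorname{Hom}(\Delta_\alpha,\mathcal F[m])\to\operatorname{Hom}(P_\alpha,\mathcal F[m]).$$
Therefore $\Psi({}^pD^{\ge0})=D^{\ge0}$. A t-structure is determined by this subcategory, so the two t-structures correspond.

The finiteness assertion is the following lemma, applied to the $R$-modules that are finitely generated over $k$. ∎

**Lemma 4.1.** *Let $\mathcal S$ be a Serre subcategory of $R$-modules, and let $\mathcal F=\kappa(M)$. The following are equivalent.*

1. *All stalks $\mathcal H^j(\mathcal F)_{y_\beta}$, with their monodromy action, lie in $\mathcal S$.*
2. *$\operatorname{Hom}(M',M)$ lies in $\mathcal S$ for every $M'\in\mathcal T$.*
3. *All cohomology modules of $\Psi\mathcal F$ lie in $\mathcal S$.*

*Proof.* By (2) and descending induction on $\beta$, condition 1 says that all the modules $H^j(M_\beta)=\operatorname{Hom}(Q_\beta,M[j])$ lie in $\mathcal S$. The equivalences follow because $\bigoplus Q_\beta$ and $E_k$ each generate $\mathcal T$. ∎

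## 5. Proof of Theorem B

Let $k=\mathbb C$. Since $R$ maps to the centre of $H\otimes\mathbb C$, finite-dimensional modules decompose according to its generalized eigencharacters. By Lemma 4.1, this is the claimed decomposition of perverse sheaves.

**Step 1: the cohomological diagram.** Put $A=H_G^*(\mathrm{pt})$, $\mathcal G=\pi_*\mathbb C_{\tilde X}$ and $\tilde B=\operatorname{Ext}_G^*(\mathcal G,\mathcal G)$. Let $\iota_\beta:O_\beta^\vee\to X$ be the inclusion.

The fibre $F_\beta$ is paved by affine spaces, and $G_\beta$ is a torus. So $\iota_\beta^*\mathcal G$ is equivariantly a direct sum of even shifts of the constant sheaf. By Verdier duality, so is $\iota_\beta^!\mathcal G$.

By induction on $W$, all the groups in the following sequences are concentrated in even degrees, and the sequences are exact:
$$0\to H_G^*(\iota_\beta^!\mathcal G)\to H_G^*(\tilde W)\to H_G^*(\tilde W')\to0,$$
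$$0\to\operatorname{Ext}^*_G(\iota_\beta^*\mathcal G,\iota_\beta^!\mathcal G)\to\operatorname{Ext}_G^*(\mathcal G|_W,\mathcal G|_W)\to\operatorname{Ext}_G^*(\mathcal G|_{W'},\mathcal G|_{W'})\to0.\tag{7}$$

Define a diagram of $A$-modules by $E^h_\beta=H_G^*(\tilde W_\beta)$. Lemma 2.1, applied to $X$, gives $E^h_\beta=H_G^*(\iota_\beta^*\mathcal G)$. As in (5), the first sequence identifies $H^*_G(\iota_\beta^!\mathcal G)$ with the kernel of $E^h_\beta\to\prod_{\gamma>\beta}E^h_\gamma$.

Since $\iota_\beta^*\mathcal G$ is a sum of shifted constant sheaves, the first term of (7) is $\operatorname{Hom}_A(E_\beta^h,H_G^*(\iota_\beta^!\mathcal G))$. The induction of Proposition 3.3, with (7) as the top row, now gives
$$\tilde B\cong\operatorname{End}_A(E^h).$$

**Step 2: the Chern character.** Let $\hat R$ and $\hat A$ be the completions at the augmentation ideals. The map $v\mapsto e^v$ identifies them. The equivariant Chern character gives a morphism of diagrams
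$$E_{\mathbb C}\otimes_R\hat R\to E^h\otimes_A\hat A.$$
It sends the basis element $[\mathcal O_{\overline{C_i^+}}]$ to the fundamental class $[\overline{C_i^+}]$ plus terms of higher degree. These fundamental classes form a homogeneous basis of $E^h_\beta$ over $H^*_{G_\beta}(\mathrm{pt})$. By Nakayama's lemma, the morphism is an isomorphism.

The endomorphism ring of either diagram is the kernel of a map between finite sums of Hom modules of finitely generated modules. It therefore commutes with flat base change, and we obtain
$$(H\otimes\mathbb C)\otimes_R\hat R\cong\tilde B\otimes_A\hat A.\tag{8}$$
This isomorphism preserves the idempotents $1_\alpha$ attached to the components $\tilde X_\alpha$.

**Step 3: the case $s=1$.** The algebras $H\otimes\mathbb C$ and $\tilde B$ are finite over $R$ and $A$, respectively. Completion does not change their finite-dimensional modules killed by a power of the augmentation ideal. By flat base change, it does not change the Ext groups between such modules either.

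By the decomposition theorem [BBD], $\pi_{\alpha*}\mathbb C$ is a sum of shifts of objects $IC(X_\beta)$ with $\beta\le\alpha$, and $IC(X_\alpha)$ occurs. So $\tilde B$ is Morita equivalent to $B_X$. Theorem A and (8) now identify $\operatorname{Perv}_1(Y)$ with finite-dimensional nilpotent $B_X$-modules. They also identify $\operatorname{Ext}_Y$ with $\operatorname{Ext}_{B_X}$, compatibly with composition.

It remains to check the labels. The stalks of $P_\alpha$ vanish outside $U_\alpha$, and $P_\beta|_{Y_\beta}=\Delta_\beta|_{Y_\beta}$. Hence $\beta$ is the smallest $\alpha$ for which
$$\Psi(IC(Y_\beta))1_\alpha=\operatorname{Hom}(P_\alpha,IC(Y_\beta))$$
is nonzero. Among the simple nilpotent $\tilde B$-modules, the same property characterizes the one attached to $IC(X_\beta)$. So the labels agree, and $L_Y$ corresponds to $B_X^0$.

**Step 4: general $s$.** Let $\Pi_s=\{\alpha:s\in G_\alpha\}$. The closed set $X^s=\bigcup_{\alpha\in\Pi_s}O_\alpha^\vee$ is dual to the open set $Y'=\bigcup_{\alpha\in\Pi_s}O_\alpha$.

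Suppose the stalk cohomology of a complex $\mathcal F$ is finite-dimensional with generalized eigencharacter $s$. By Lemma 4.1, the same holds for the costalk groups (6). The group $N_\beta$ acts trivially on both stalks and costalks along $O_\beta$. So both vanish if $\beta\notin\Pi_s$.

Extension by zero therefore gives $\operatorname{Perv}_s(Y')\simeq\operatorname{Perv}_s(Y)$. The local systems $r_\alpha^*\underline{\mathbb C_s}$, for $\alpha\in\Pi_s$, glue to a rank one local system on $Y'$. Tensoring with it gives $\operatorname{Perv}_1(Y')\simeq\operatorname{Perv}_s(Y')$. Now apply Step 3 to $Y'$ and $X^s$. ∎

## 6. Koszulity

### 6.1 Proof of Theorem C

Define matrices indexed by $\Pi$ by
$$\mathbf p_{\alpha\gamma}(t)=\sum_j\dim\mathcal H^{-d_\gamma-j}(IC(Y_\alpha))_{y_\gamma}\,t^j,$$
$$\mathbf q_{\gamma\beta}(t)=\sum_j\dim\mathcal H^{-(n-d_\gamma)-j}(IC(X_\beta))_{x_\gamma}\,t^j.$$
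Local intersection cohomology of a toric variety is given by Stanley's $g$-polynomial of the face lattice of the corresponding cone [DL, Fi]. Thus, for $\alpha\le\gamma\le\beta$,
$$\mathbf p_{\alpha\gamma}=t^{d_\alpha-d_\gamma}g([\alpha,\gamma];t^{-2}),\qquad \mathbf q_{\gamma\beta}=t^{d_\gamma-d_\beta}g([\gamma,\beta]^{\rm op};t^{-2}).$$
Stanley's convolution identity [St, §8] states that
$$\sum_{\alpha\le\gamma\le\beta}(-1)^{d_\alpha-d_\gamma}g([\alpha,\gamma])\,g([\gamma,\beta]^{\rm op})=0\qquad(\alpha<\beta).$$
In other words, $\mathbf p(-t)\mathbf q(t)=1$.

For a graded algebra $B$ with $B^0=\bigoplus_\alpha\mathbb Ce_\alpha$, let $h(B,t)$ be the matrix of Hilbert series of the spaces $e_\alpha Be_\beta$. Let $\mathbf D=\operatorname{diag}\big((1-t^2)^{d_\gamma}\big)$.

The sequence (7) passes to direct summands of $\mathcal G$. The costalks of an IC complex are dual to its stalks, and $H^*_{G_\gamma}(\mathrm{pt})$ has Hilbert series $(1-t^2)^{-d_\gamma}$. Applying this reasoning to both $X$ and $Y$ gives
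$$h(B_X,t)=\mathbf q^{\mathsf T}\mathbf D^{-1}\mathbf q,\qquad h(B_Y,t)=(1-t^2)^{-n}\,\mathbf p\mathbf D\mathbf p^{\mathsf T}.$$
By Stanley's identity,
$$h(B_X,-t)^{-1}=\mathbf p\mathbf D\mathbf p^{\mathsf T}=(1-t^2)^n\,h(B_Y,t).\tag{9}$$

We use the numerical Koszulity criterion [BGS, Thm. 2.11.1]. A noetherian, nonnegatively graded algebra $B$ as above, with finite-dimensional graded pieces, is Koszul if and only if
$$h(\operatorname{Ext}^*_B(B^0,B^0),t)=h(B,-t)^{-1}.$$
Our Hilbert matrices are symmetric, so conventions about transposes do not matter.

Put $B^!=\operatorname{Ext}^*_Y(L_Y,L_Y)$. By Theorem B, $B_X$ is Koszul if and only if $h(B^!,t)$ equals the matrix (9). Verdier duality also gives
$$\operatorname{Ext}^i_Y(IC(Y_\alpha),IC(Y_\beta))\cong H_c^{d_\alpha+d_\beta-i}(Y,\mathcal I_\alpha\otimes\mathcal I_\beta)^*.\tag{10}$$

$1\Rightarrow3$. The $(\alpha,\beta)$ entry of (9) involves only powers $t^i$ with $i\equiv d_\alpha+d_\beta\pmod 2$. Now use (10).

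$3\Rightarrow2$. For each pair $(\alpha,\beta)$, the spectral sequence $H_T^*(\mathrm{pt})\otimes e_\alpha B^!e_\beta\Rightarrow e_\alpha B_Ye_\beta$ degenerates by parity. So $B_Y$ is free.

$2\Rightarrow1$. A basis of the character lattice of $T$ is a regular sequence on $B_Y$. Restrict equivariance one factor of $T$ at a time. The Gysin sequences give $B^!=B_Y/H_T^{>0}(\mathrm{pt})B_Y$. So $h(B^!,t)$ equals (9). This also proves the last assertion of the theorem. ∎

### 6.2 Proof of Theorem D

Now $Y$ is a toric variety. The cohomology sheaves of $\mathcal I_\alpha$ are constant on orbits and vanish in odd degrees. By normality, $\mathcal H^0(\mathcal I_\alpha)=\mathbb C_{Y_\alpha}$.

**Lemma 6.1.** *Suppose that $IH^{\rm odd}(Y_\alpha)=0$ for all $\alpha$. Suppose also that every $\mathcal H^j(\mathcal I_\alpha)$ is a direct sum of constant sheaves on orbit closures. Then $B_X$ is Koszul.*

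*Proof.* We verify condition 3 of Theorem C. By truncating $\mathcal I_\alpha$, it suffices to show that $H_c^{\rm odd}(Y_\gamma,\mathcal I_\beta|_{Y_\gamma})=0$ for all $\beta,\gamma$.

The restriction $\mathcal I_\beta|_{Y_\gamma}$ is pure, by the following argument of Braden and MacPherson [BM]. The intersection $Y_\beta\cap Y_\gamma$ is empty or an orbit closure. Each invariant affine chart of $Y_\beta$ meeting it is contracted onto its intersection with $Y_\gamma$ by a cocharacter. So the restriction is locally both a $*$-pullback and a $*$-pushforward of a pure complex. The first description bounds its weights above and the second bounds them below.

By the decomposition theorem, $\mathcal I_\beta|_{Y_\gamma}$ is a sum of shifts of complexes $\mathcal I_\delta$. The shifts are even because the stalks are even. Finally, $H_c^{\rm odd}(Y,\mathcal I_\delta)=0$ by the hypothesis and Poincaré duality. ∎

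*Proof of (a).* For $j>0$, the sheaf $\mathcal H^j(\mathcal I_\alpha)$ is supported at fixed points. So Lemma 6.1 gives sufficiency.

For necessity, take a resolution $\rho$ of $Y_\alpha$. Then $\mathcal I_\alpha$ is a direct summand of $\rho_*\mathbb C$. The composite
$$\mathcal I_\alpha=\mathbb C_{Y_\alpha}\otimes\mathcal I_\alpha\to\mathcal I_\alpha\otimes\mathcal I_\alpha\to\rho_*\mathbb C\otimes\rho_*\mathbb C\to\rho_*\mathbb C\to\mathcal I_\alpha$$
is generically an isomorphism, and hence is an isomorphism. So $\mathcal I_\alpha$ is a summand of $\mathcal I_\alpha\otimes\mathcal I_\alpha$. Condition 3 therefore forces $IH^{\rm odd}(Y_\alpha)=0$.

Complete toric varieties, and affine toric varieties with a fixed point, have no odd intersection cohomology [DL, Fi, BBFK]. This gives the last sentence of (a). ∎

*Proof of (b).* Put $\mathcal I=IC(Y)[-4]$. Its only cohomology sheaves are $\mathbb C_Y$ and $\mathcal J=\mathcal H^2(\mathcal I)$.

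We first compute $\mathcal J$. Let $\tau$ be a face of $\sigma$. Along orbits of codimension at least two, the $!$-restriction of $\mathcal I$ lies in even degrees greater than two. Removing those orbits therefore does not change $H_T^2(U_\tau,\mathcal I)$. So this group has a basis of divisor classes indexed by the rays of $\tau$.

In this basis, a character $m\in H_T^2(\mathrm{pt})$ has coordinates $\langle m,v\rangle$ up to a common sign, where $v$ runs over the ray generators. By Lemma 2.1 and parity, $\mathcal J_{y_\tau}$ is the quotient of $H_T^2(U_\tau,\mathcal I)$ by the image of $H_T^2(\mathrm{pt})$. Thus
$$\mathcal J_{y_\tau}=\operatorname{Rel}(\tau)^*.$$
These identifications commute with restriction to smaller $U_\tau$. So the generization maps are dual to the inclusions of relation spaces.

In particular, $\mathcal J$ is supported on the lines $Y_\tau\cong\mathbb C$, where $\tau$ is a facet. These lines meet only at $y_\sigma$. The long exact sequence for $y_\sigma$ and its complement gives
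$$H_c^1(Y,\mathcal J)=\operatorname{coker}\Big(\operatorname{Rel}(\sigma)^*\to\bigoplus_{\tau\text{ facet}}\operatorname{Rel}(\tau)^*\Big).\tag{11}$$

By Lemma 2.1 and duality, $H_c^j(Y,\mathcal I)$ vanishes unless $j=6$ or $j=8$. The distinguished triangles
$$\mathcal I\to\mathcal I\otimes\mathcal I\to\mathcal J\otimes\mathcal I[-2]\to,\qquad \mathcal J\to\mathcal J\otimes\mathcal I\to\mathcal J\otimes\mathcal J[-2]\to$$
now give
$$H_c^3(Y,\mathcal I\otimes\mathcal I)\cong H_c^1(Y,\mathcal J\otimes\mathcal I)\cong H_c^1(Y,\mathcal J).$$
Together with (10) and (11), this proves the formula for $\operatorname{Ext}^5$. If this group is nonzero, then $B_X$ is not Koszul, by Theorem C.

Suppose it is zero. Then the map in (11) is surjective. A splitting of this map decomposes $\mathcal J$ into constant sheaves on the lines and a skyscraper at $y_\sigma$. Every proper orbit closure has dimension at most three, so its higher IC cohomology sheaves are supported at $y_\sigma$. Lemma 6.1 shows that $B_X$ is Koszul.

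Finally, let $\sigma$ have $r$ rays, $e$ two-dimensional faces and $f$ facets, so that $r-e+f=2$. Then $\dim\operatorname{Rel}(\sigma)=r-4$, while
$$\sum_{\tau\text{ facet}}\dim\operatorname{Rel}(\tau)=2e-3f=2r-f-4.$$
So the kernel has dimension at least $r-f$. ∎

## 7. An explicit non-Koszul pair

Let $\sigma$ be the cone over the product of a unimodular triangle and a unit segment. It has six rays and five facets. The dual affine toric varieties are
$$Y=\{xyz=uv\}\subset\mathbb C^5,\qquad X=\{2\times3\text{ matrices of rank at most }1\}.$$
By Theorem D(b), $B_X$ is not Koszul.

This can also be checked from (9), without Theorems A and B. The prism has six vertices, nine edges, two triangular facets and three square facets. In the variable $q=t^2$, the $g$-polynomials of the square and the prism are $1+q$ and $1+2q$. So the diagonal entry of $h(B_X,-t)^{-1}$ at the zero cone is
$$\begin{aligned}&(1-q)^4+6q(1-q)^3+9q^2(1-q)^2\\&\qquad+\big(2q^3+3q(1+q)^2\big)(1-q)+q^2(2+q)^2\\&=1+5q+4q^2-q^3.\end{aligned}$$
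For a Koszul algebra this entry would be a Hilbert series, so it could not have a negative coefficient.

Replacing $Y$ by $Y\times\mathbb C^m$ does not change $\operatorname{Ext}^5_Y(IC(Y),IC(Y))$. Together with Theorem D(a), this shows that $B_X$ is Koszul for all pairs of dual $n$-dimensional cones if and only if $n\le3$.
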